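\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ot}{\widetilde O_p}
\newcommand{\KS}{\mathtt{KS}}
\newcommand{\wl}{\widehat\lambda}
\newcommand{\wh}{\widehat h}

\begin{document}

\begin{center}
\Large\textbf{Inconsistency of Genetic Matching and Other\\ Balance-Optimized Matching Estimators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study nearest neighbor matching when the weights in the matching distance are chosen to optimize covariate balance, as in genetic matching. Matching with fixed positive weights is consistent for the average treatment effect on the treated (ATT). We show that optimizing balance can destroy this consistency, even when there is overlap, all confounders are measured, and the outcome regression is a polynomial. With five or more covariates, minimizing mean differences or paired $t$-statistics is inconsistent on an open set of propensity scores. With three or more covariates, there is an infinite-dimensional family of smooth propensity scores for which the default criterion of genetic matching ignores all but at most two covariates and leaves the entire confounding bias in place. The proofs rest on an approximation that is uniform over all weights and on an exact inequality showing that matching shrinks each covariate toward the center of its range. Consistency is restored by balancing the joint distribution function, or by a lower bound on the weights whose sharp order we identify.
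\end{abstract}

\section{Introduction}

Matching estimates causal effects by comparing each treated unit with a control that has similar covariates. With several covariates, the analyst must decide how much each of them counts in the distance. A widely followed recommendation is to try many matchings without looking at the outcomes and to keep the best balanced one \citep{ho2007,imai2008}. Genetic matching \citep{diamond2013,sekhon2011} automates this advice. It searches over covariate weights and, by default, maximizes the smallest $p$-value among paired $t$-tests and Kolmogorov--Smirnov (KS) tests on the individual covariates.

Large-sample theory is available for several neighboring procedures. \citet{abadie2006} treat nearest neighbor matching with a fixed distance. For optimal pair matching, \citet{jin2026} allows an estimated distance matrix that converges to a positive definite limit, and shows that the imbalance can be of order $n^{-2/d}$ with $d$ covariates. \citet{johnson2019} prove consistency for distances that dominate differences in the propensity score or a prognostic score. \citet{kallus2020} and \citet{wang2023} obtain consistency by optimizing the matching itself to balance a rich class of functions. On the negative side, \citet{savje2022} shows that matching without replacement is inconsistent when controls are locally scarce. None of these results covers a distance selected by balance, whose weights may degenerate at any rate. To our knowledge, whether the resulting estimator is consistent has remained open.

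It is well understood that marginal balance does not imply joint balance \citep{iacus2011}. This observation does not decide the question. Equal weights are always among the candidates, they balance the joint distribution asymptotically, and the optimizer can only improve on their marginal balance. To prove inconsistency, one must show that \emph{every} consistent choice of weights loses the competition.

We show that this happens. A distance that matches closely on all covariates leaves a small systematic imbalance near the boundary of the support, which exceeds the sampling error. Some distances that match poorly have essentially no systematic imbalance in the statistics being checked, and the optimizer is forced to prefer them. For criteria based on means, this occurs on an open set of propensity scores, and it can create bias where the unadjusted comparison has none. For the default criterion of genetic matching, it can return the unadjusted comparison in the limit. We also give two modifications that are consistent throughout our model.

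Section~\ref{s2} describes the model and the estimator. Section~\ref{s3} defines the selection rules and states two lemmas on weighted matching. The main theorems are in Section~\ref{s4}, and explicit examples are in Section~\ref{s5}. Section~\ref{s6} discusses the scope of the results. The Supplementary Material contains all proofs.

\section{Background}\label{s2}

\subsection{Setup}

Let $\Omega=[0,1]^d$, with $d\ge2$ fixed. We observe independent samples of $n$ treated units $(X_i,Y_i)$ and $n$ controls $(Z_j,Y'_j)$. The covariates $X_i$ are i.i.d.\ with density $f_1$ and distribution function $F_1$. The covariates $Z_j$ are i.i.d.\ with density $f_0$. The propensity score is thus $f_1/(f_0+f_1)$.

\begin{assumption}[Overlap]\label{a1}
Both $f_0$ and $f_1$ are bounded and bounded away from zero on $\Omega$.
\end{assumption}

\begin{assumption}[Outcomes]\label{a2}
We have $Y_i=\mu_1(X_i)+\varepsilon_i$ and $Y_j'=\mu_0(Z_j)+\varepsilon_j'$, where $\mu_1$ is bounded and $\mu_0$ is continuous. Given all covariates, the errors are independent, with mean zero and uniformly bounded variance.
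\end{assumption}

Both assumptions are in force throughout. The target is $\tau=\int(\mu_1-\mu_0)f_1$, which is the ATT under unconfoundedness. We write $\Ot(a_n)$ for a quantity that is $O_p(a_n\log^K n)$ for some fixed $K$. Positive constants $c$ and $C$ depend only on $d$ and the bounds in Assumption~\ref{a1}. All inequalities are asserted for sufficiently large $n$.

\subsection{Matching on a weighted distance}

Let $\Lambda=\{\lambda\in[0,1]^d:\sum_k\lambda_k=1\}$. For $\lambda\in\Lambda$ and $x\in\Omega$, let $j_\lambda(x)$ be the smallest index $j$ that minimizes $\sum_k\lambda_k(x_k-Z_{jk})^2$. Write $M_\lambda(x)=Z_{j_\lambda(x)}$, and let $M_{\lambda,k}(x)$ be its $k$th coordinate. Matching is with replacement, and the estimator is
\[
\widehat\tau_\lambda=\frac1n\sum_{i=1}^n\{Y_i-Y'_{j_\lambda(X_i)}\}.
\]
Standardizing the covariates merely reparametrizes $\Lambda$. A \emph{selection rule} $\wl$ is a $\Lambda$-valued function of the observed covariates.

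Let $\widehat F_1$ be the empirical distribution function of the $X_i$, and let $\widehat F_\lambda$ be that of their matches $M_\lambda(X_i)$. For deterministic $\lambda$, put
\[
F_\lambda=\E\widehat F_\lambda,\qquad B(\lambda)=\int\mu_0\,d(F_1-F_\lambda).
\]
These are deterministic functions of $\lambda$ and $n$, which we will also evaluate at $\wl$.

\section{Metric Selection}\label{s3}

\subsection{Balance measures}

For covariate $k$, let $\widehat\Delta_k(\lambda)$ and $s_k^2(\lambda)$ be the sample mean and variance of the differences $M_{\lambda,k}(X_i)-X_{ik}$. The paired $t$-statistic is $T_k(\lambda)=\sqrt n\,\widehat\Delta_k(\lambda)/s_k(\lambda)$, with $0/0=0$. Let $\KS_k(\lambda)$ be the supremum distance between the $k$th marginals of $\widehat F_\lambda$ and $\widehat F_1$.

\begin{definition}[Selection rules]
Each of the following rules optimizes over all of $\Lambda$, with ties resolved arbitrarily.
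\begin{itemize}
\item A \emph{mean rule} minimizes a criterion $J$ satisfying $A_n^{-1}|\widehat\Delta(\lambda)|\le J(\lambda)\le A_n|\widehat\Delta(\lambda)|$ for all $\lambda$, where $A_n=O_p(1)$.
\item The \emph{$t$ rule} minimizes $\max_k|T_k(\lambda)|$.
\item The \emph{marginal KS rule} minimizes $\max_k\KS_k(\lambda)$.
\item The \emph{genetic matching rule} maximizes the smallest of $2d$ $p$-values. These are the two-sided $t_{n-1}$ $p$-values of the $T_k(\lambda)$ and the asymptotic KS $p$-values $Q\{\sqrt{n/2}\,\KS_k(\lambda)\}$, where $Q$ is the tail function of the maximal absolute value of a Brownian bridge.
\item The \emph{joint KS rule} minimizes $\sup_{t\in\Omega}|\widehat F_\lambda(t)-\widehat F_1(t)|$.
\end{itemize}
\end{definition}

Mean rules include minimizing the sum or the maximum of the absolute standardized mean differences, and minimizing the Mahalanobis distance between the group means. All optima are attained, because a sample has finitely many matchings.

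\subsection{Matching bandwidths}

The weights are easier to interpret after a change of variables. For $\lambda\in\Lambda$ and $n\ge2$, there is a unique $r>0$ such that
\begin{equation}\label{band}
h_k=r/\sqrt{\lambda_k}\in(0,\infty],\qquad \ell_k=\min(h_k,1),\qquad \prod_{k=1}^d\ell_k=\frac1n .
\end{equation}
Conversely, every $h$ satisfying the product constraint comes from the weights $\lambda_k\propto h_k^{-2}$. We therefore use $h$ and $\lambda$ interchangeably, and write $\wh$ for the bandwidths of $\wl$. Covariate $k$ is matched to within a distance of order $\ell_k$. The constraint gives
\begin{equation}\label{minmax}
\min_kh_k\le n^{-1/d}\le\max_kh_k .
\end{equation}
Our first lemma reduces the study of any selection rule to that of the deterministic family $F_\lambda$.

\begin{lemma}[Uniform approximation]\label{unif}
\textup{(a)} We have $\sup_{\lambda\in\Lambda}\sup_{t\in\Omega}|\widehat F_\lambda(t)-F_\lambda(t)|=\Ot(n^{-1/2})$.

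\textup{(b)} For every selection rule, $\widehat\tau_{\wl}-\tau=B(\wl)+o_p(1)$.
\end{lemma}

\subsection{How matching moves a covariate}

Let $x^{(k)}$ denote $x$ with $x_k$ replaced by $1-x_k$. For fixed $h$, define the drift $D_k(x)=\E\{M_{h,k}(x)\}-x_k$.

\begin{lemma}\label{geom}
Suppose $f_0\equiv1$. The following statements hold for all $h$ satisfying \eqref{band}.

\textup{(a) Drift.} We have $D_k(x^{(k)})=-D_k(x)$. If $h_k\le1/2$ and $x_k\le1/2$, then
\[
0\le D_k(x)\le Ch_ke^{-cx_k/h_k}.
\]
If in addition $x_k\le h_k/4$, then $D_k(x)\ge ch_k$.

\textup{(b) Ignored covariates.} Let $h_k\ge1$, and obtain $h'$ by replacing $h_k$ with $\infty$. Then
\[
\Pp\{M_h(x)\ne M_{h'}(x)\}\le Ch_k^{-2/3}\quad\text{for all }x.
\]

\textup{(c) Shrinkage.} Let $\varphi$ be bounded and nonincreasing on $[0,1/2]$, with $\varphi(t)=\varphi(1-t)$. Then
\[
S_k(\varphi):=\int_\Omega\big[\varphi(x_k)-\E\varphi\{M_{h,k}(x)\}\big]\,dx\ge0 .
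\]
For every $H\ge1$ there is $c_H>0$, depending only on $H$ and $d$, such that $h_k\le H$ implies
\[
S_k(\varphi)\ge c_H\,\ell_k\{\varphi(\ell_k/16)-\varphi(3\ell_k/8)\}.
\]
\end{lemma}

\begin{remark}
Part (c) says that matching distorts every covariate that it does not ignore, even when the two groups have the same distribution. For fixed $H$, the distortion in KS distance is at least of order $\ell_k$. It falls to the level of sampling error only if $\ell_k$ is about $n^{-1/2}$ or less. By \eqref{band}, at most two covariates can be matched that closely.
\end{remark}

\section{Theoretical Properties}\label{s4}

We begin with the rules based on means. Let $\mathcal F$ be the class of continuous positive densities $f$ on $\Omega$ such that $f(x)+f(\mathbf 1-x)=2$ and, for every $k$,
\begin{equation}\label{class}
f(x)>f(x^{(k)})\ \text{ whenever }x_k=0,\qquad\quad \int x_kf(x)\,dx>\frac12 .
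\end{equation}
For such a density, the treated group has larger means than a uniform control group, but is relatively more common at the lower end of each covariate than at the upper end.

\begin{theorem}[Inconsistency on an open set]\label{t1}
Let $d\ge5$, $f_0\equiv1$, $\mu_0(x)=\sum_k(x_k-1/2)^2$ and $f_*\in\mathcal F$. There are $\eta,\beta>0$ with the following property. If $f_1$ is any density with $\|f_1-f_*\|_\infty\le\eta$, and $\wl$ is a mean rule or the $t$ rule, then
\[
\max_k|\widehat\Delta_k(\wl)|=\Ot(n^{-1/2})\qquad\text{and}\qquad
\Pp(\widehat\tau_{\wl}-\tau\ge\beta)\to1 .
\]
\end{theorem}

\begin{remark}
When $f_1=f_*$, the symmetry of $\mu_0$ gives $\int\mu_0f_1=\int\mu_0f_0$. The unadjusted difference in means is then consistent, and so is matching with any fixed positive weights. All of the bias in Theorem~\ref{t1} is created by optimizing balance.
\end{remark}

The genetic matching rule also examines the marginal distribution functions. The next theorem shows that this does not secure consistency.

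\begin{theorem}[Inconsistency of genetic matching]\label{t2}
Let $d\ge3$, $f_0\equiv1$ and $f_1=1+\psi$, where $\psi(x^{(k)})=-\psi(x)$ for every $k$. Let $\wl$ be the genetic matching rule or the marginal KS rule.

\textup{(a)} For every fixed $H$, with probability tending to one, at least $d-2$ of the bandwidths $\wh_k$ exceed $H$.

\textup{(b)} For every continuous $\mu_0$,
\[
\widehat\tau_{\wl}\ \xrightarrow{p}\ \tau+\int\mu_0\,(f_1-f_0).
\]
This is also the limit of the unadjusted difference in means.
\end{theorem}

\begin{remark}
The proof uses only that the selected matching scores at least as well as matching on the first covariate alone. The theorem therefore covers any incomplete search that tries this candidate. Weights equal to zero are not essential: almost surely, that matching also arises from sufficiently small positive weights on the other covariates.
\end{remark}

We now give two ways to restore consistency. Neither restricts $f_0$ or $f_1$ beyond Assumption~\ref{a1}.

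\begin{theorem}[Consistent selection]\label{t3}
\textup{(a)} Suppose that $n^{2/(d-1)}\eta_n\to\infty$. Every selection rule with $\min_k\wl_k\ge\eta_n$ satisfies $\widehat\tau_{\wl}\xrightarrow{p}\tau$. This order is sharp: there are a model and deterministic weights with $\min_k\lambda_k\ge n^{-2/(d-1)}/d$ for which $\widehat\tau_\lambda$ is inconsistent.

\textup{(b)} The joint KS rule, with no restriction on the weights, satisfies $\widehat\tau_{\wl}\xrightarrow{p}\tau$.
\end{theorem}

\section{Two Examples}\label{s5}

For Theorem~\ref{t1}, take
\[
f_*(x)=1+\frac1d\sum_{k=1}^d\gamma(2x_k-1),\qquad \gamma(y)=y-\tfrac32y^3 .
\]
Since $\gamma$ is odd and $|\gamma|\le1/2$ on $[-1,1]$, this is a density with values in $[1/2,3/2]$ and $f_*(x)+f_*(\mathbf 1-x)=2$. On the face $x_k=0$ we have $f_*(x)-f_*(x^{(k)})=1/d$. Each covariate has mean $1/2+1/(60d)$. Hence $f_*\in\mathcal F$. Ignoring a covariate leaves its matched mean too low, while matching it closely makes the matched mean slightly too high. An intermediate bandwidth balances the mean, but it also reduces the spread of the matched controls, which biases the estimate.

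For Theorem~\ref{t2}, take $d=3$ and $0<\theta<1$, and set
\[
\mu_0(x)=\mu_1(x)=(2x_1-1)(2x_2-1)(2x_3-1),\qquad f_1=1+\theta\mu_0 .
\]
The treatment has no effect, and matching with equal weights converges to $\tau=0$. Genetic matching converges to $\theta/27$. Its error does not appear in any marginal statistic, because the selected matching has $\max_k\KS_k=\Ot(n^{-1/2})$. The consistent matching with equal weights has a KS imbalance at least of order $n^{-1/3}$.

\section{Discussion}\label{s6}

Choosing a distance by marginal balance does not in general yield a consistent estimator, although the choice uses no outcomes and consistent distances are available. The optimizer exchanges a large imbalance that the criterion cannot see for the removal of a small one that it can. Theorem~\ref{t3} shows that this is avoided by a criterion that determines the joint distribution, or by keeping the weights away from zero.

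The results have several limitations. They concern one match per treated unit, equal group sizes and diagonal weights. The negative results use uniformly distributed controls, and we make no claim below the stated dimensions. Theorem~\ref{t1} holds on an open set of treated densities, whereas the family in Theorem~\ref{t2} has a symmetry and is not open. We have not analyzed rotated distances, an estimated propensity score added to the matching variables, or longer lists of balance statistics. Finally, the theorems describe the balance criteria rather than a particular program. A fixed numerical floor on the relative weights places an implementation under Theorem~\ref{t3}(a), although that guarantee says little until $n^{-2/(d-1)}$ is small compared with the floor.

\bigskip
\begin{center}\Large\textbf{Supplementary Material}\end{center}
\setcounter{section}{0}\renewcommand{\thesection}{S.\arabic{section}}
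\setcounter{equation}{0}\renewcommand{\theequation}{S.\arabic{equation}}

Section~\ref{sn} collects notation, standard results and two auxiliary lemmas. Section~\ref{sp} proves the statements in the main text.

\section{Notation and Auxiliary Results}\label{sn}

We use three standard results.
\begin{itemize}
\item \emph{Bounded differences} \citep{mcdiarmid1989}. If changing one of $n$ independent arguments changes $W$ by at most $b$, then $\Pp(|W-\E W|>u)\le2\exp\{-2u^2/(nb^2)\}$.
\item \emph{Vapnik--Chervonenkis inequality} \citep[Theorem 12.5]{devroye1996}. If a class of sets picks out at most $N$ subsets of any $n$ points, then the probability that empirical and true probabilities differ by more than $u$ on some set in the class is at most $8Ne^{-nu^2/32}$.
\item \emph{Poincar\'e--Miranda theorem} \citep{kulpa1997}. A continuous map from a box in $\mathbb R^m$ to $\mathbb R^m$ has a zero if, for each $k$, its $k$th component is positive on one of the two faces orthogonal to the $k$th axis and negative on the other.
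\end{itemize}

Fix $h$ satisfying \eqref{band}, and drop it from the notation when no confusion can arise. Define
\[
\|u\|_h^2=\sum_k\frac{u_k^2}{h_k^2},\qquad v(\rho)=\prod_k\min(1,\rho h_k),\qquad R(x)=\|M(x)-x\|_h .
\]
Let $V(x,\rho)$ be the volume of $\{z\in\Omega:\|z-x\|_h\le\rho\}$. An interval of half-length $t$ centered in $[0,1]$ meets $[0,1]$ in length at least $\min(t,1)$. Comparison with boxes therefore gives
\begin{equation}\label{vol}
v(\rho/\sqrt d)\le V(x,\rho)\le2^dv(\rho).
\end{equation}
We have $v(1)=1/n$, and $v(t\rho)\le t^dv(\rho)$ for $t\ge1$. Considering the factor with the smallest bandwidth shows that $v(\rho)\le\rho/n$ for $\rho\le1$, and that $v(\rho)\ge\rho/n$ for $1\le\rho\le1/\min_kh_k$. Also $R(x)\le\sqrt d/\min_kh_k$, and $\Pp\{R(x)>\rho\}\le e^{-cnV(x,\rho)}$. It follows that, uniformly in $h$ and $x$,
\begin{equation}\label{tail}
\Pp\{R(x)>\rho\}\le Ce^{-c\rho},\qquad\rho\ge0 .
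\end{equation}

When $f_0\equiv1$, the match $M(x)$ has density
\begin{equation}\label{dens}
\kappa(x,z)=n\{1-V(x,\|z-x\|_h)\}^{n-1},\qquad z\in\Omega .
\end{equation}
By \eqref{vol},
\begin{equation}\label{low}
\kappa(x,z)\ge cn\quad\text{if }|z_k-x_k|\le\ell_k\text{ for all }k .
\end{equation}
In this case, coordinates of $M(x)$ with $h_k=\infty$ are independent and uniform, and are independent of the remaining coordinates. We write $\Delta_k(h)=\E\widehat\Delta_k(h)=\int D_kf_1$.

\begin{lemma}\label{conc}
For each $K$ there is $A$ such that, for every $h$ and every measurable $G:\Omega^2\to[-1,1]$, the variable $W=\int G\{x,M(x)\}f_1(x)\,dx$ satisfies
\[
\Pp\big(|W-\E W|>An^{-1/2}\log^{3/2}n\big)\le n^{-K}.
\]
Consequently, for deterministic sequences of $h$ and $G$, the average $n^{-1}\sum_iG\{X_i,M(X_i)\}$ differs from its expectation by $\Ot(n^{-1/2})$.
\end{lemma}

\begin{proof}
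Choose $\rho$ with $v(\rho/\sqrt d)=a\log n/n$, where $a$ is a large constant. Let $W'$ be the integral defining $W$, restricted to $\{x:R(x)\le\rho\}$. By \eqref{vol}, $\E|W-W'|\le n^{-ca}$, and hence $\Pp(|W-W'|>1/n)\le n^{1-ca}$.

Replacing one control changes the restricted integrand only within distance $\rho$ of the old or the new position. By \eqref{vol}, it changes $W'$ by at most $Ca\log n/n$. The first claim follows from the bounded differences inequality, on choosing first $a$ and then $A$ large. Given the controls, the average has mean $W$ and variance at most $1/n$, which gives the second claim.
\end{proof}

\begin{lemma}\label{tstat}
Suppose $f_0\equiv1$, and let $h$ be a deterministic sequence with $\Delta_k(h)=O(\ell_kn^{-1/2})$. Then $\widehat\Delta_k(h)=\Ot(\ell_kn^{-1/2})$ and $T_k(h)=\Ot(1)$.
\end{lemma}

\begin{proof}
We have $|M_k(x)-x_k|\le\ell_k\max\{1,R(x)\}$. Apply Lemma~\ref{conc} to $(z_k-x_k)/(a\ell_k\log n)$, truncated to $[-1,1]$. For large $a$, \eqref{tail} shows that truncation changes the expectation by $O(1/n)$, and that it affects no observation with probability tending to one. This proves the first claim.

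Consider the $z\in\Omega$ for which $z_k$ is displaced from $x_k$ in the direction of $1/2$ by an amount in $[\ell_k/4,\ell_k/2]$, and $|z_l-x_l|\le\ell_l$ for $l\ne k$. This set has volume at least $1/(4n)$. By \eqref{low}, $\Pp\{|M_k(x)-x_k|\ge\ell_k/4\}\ge c$. Apply Lemma~\ref{conc} to the indicator of this event. With probability tending to one, the differences then have mean square at least $c\ell_k^2$. Their mean is $o_p(\ell_k)$, so $\ell_k/s_k=O_p(1)$, and the second claim follows.
\end{proof}

\section{Proofs}\label{sp}

\begin{proof}[Proof of Lemma~\ref{unif}]
(a) Let $W_\lambda(t)=\int\mathbf 1\{M_\lambda(x)\le t\}f_1(x)\,dx$, with the inequality taken coordinatewise. Then $\E W_\lambda=F_\lambda$.

\textbf{Part 1: (Sampling of the treated units.)} Condition on the controls. We count matchings by sign patterns, a device familiar from classification with data-dependent metrics \citep[Chapter 26]{devroye1996}. The matches of any $n$ given points are determined by the signs of at most $n^3$ linear functions of $\lambda\in\mathbb R^d$. These functions have at most $Cn^{3d}$ sign patterns. For each pattern, varying $t$ picks out at most $(n+1)^d$ subsets. The Vapnik--Chervonenkis inequality gives
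\[
\sup_{\lambda,t}|\widehat F_\lambda(t)-W_\lambda(t)|=\Ot(n^{-1/2}).
\]

\textbf{Part 2: (Sampling of the controls.)} Let $\mathcal E$ be the event that $|Z_{jk}-Z_{j'k}|\ge n^{-3}$ for all $j\ne j'$ and all $k$. Then $\Pp(\mathcal E^c)\le C/n$. Suppose that $\|\lambda-\lambda'\|_1\le n^{-6}$ and that $j=j_\lambda(x)$ differs from $j'=j_{\lambda'}(x)$. Then
\[
\Big|\sum_k\lambda_k\{(x_k-Z_{jk})^2-(x_k-Z_{j'k})^2\}\Big|\le n^{-6}.
\]
The sum is affine in $x$. Some $\lambda_k$ is at least $1/d$, so on $\mathcal E$ the slope in that coordinate has absolute value at least $2n^{-3}/d$. Summing over the pairs $(j,j')$, we find that the set of such $x$ has volume at most $d/n$. Thus $\sup_t|W_\lambda(t)-W_{\lambda'}(t)|\le C/n$ on $\mathcal E$, and also $\sup_t|F_\lambda(t)-F_{\lambda'}(t)|\le C/n$.

The density of $F_\lambda$ is at most $nf_0\le Cn$. By monotonicity in $t$, restricting $t$ to a grid of mesh $n^{-2}$ therefore costs at most $C/n$. Only polynomially many pairs $(\lambda,t)$ remain. Lemma~\ref{conc} and a union bound give $\sup_{\lambda,t}|W_\lambda(t)-F_\lambda(t)|=\Ot(n^{-1/2})$.

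\medskip
(b) Let $N_j$ be the number of times control $j$ is used under $\wl$. The mass of a rectangle is a signed sum of $2^d$ values of the distribution function, and $F_\lambda$ has no atoms. Hence (a) gives $\max_jN_j/n\xrightarrow{p}0$. Given the covariates, the error terms in $\widehat\tau_{\wl}$ have mean zero and variance at most a constant times
\[
\frac1n+\frac1{n^2}\sum_jN_j^2\le\frac1n+\max_j\frac{N_j}n .
\]
Consequently $\widehat\tau_{\wl}=\int\mu_1\,dF_1-\int\mu_0\,d\widehat F_{\wl}+o_p(1)$.

For integers $m\ge1$ and $z\in[0,1]$, we have $z^m=1-\int_0^1mt^{m-1}\mathbf 1(z\le t)\,dt$. So for each polynomial $g$ there is $C_g$ such that any two distribution functions $F,F'$ on $\Omega$ satisfy
\begin{equation}\label{poly}
\Big|\int g\,d(F-F')\Big|\le C_g\sup_t|F(t)-F'(t)| .
\end{equation}
Approximate $\mu_0$ uniformly by polynomials and use (a). This replaces $\widehat F_{\wl}$ by $F_{\wl}$ at a cost of $o_p(1)$, which proves (b).
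\end{proof}

\begin{proof}[Proof of Lemma~\ref{geom}]
(a) Antisymmetry follows by reflecting all controls in coordinate $k$. Let $x_k\le1/2$. By \eqref{dens}, $\kappa(x,z)$ depends on $z_k$ only through $|z_k-x_k|$. The contributions from $z_k\in[0,2x_k]$ cancel, leaving
\[
D_k(x)=\E\big[\{M_k(x)-x_k\}\mathbf 1\{M_k(x)>2x_k\}\big].
\]
This is nonnegative. It is at most $h_k\E[R(x)\mathbf 1\{R(x)>x_k/h_k\}]$, so \eqref{tail} gives the upper bound.

For the lower bound, restrict to $z_k-x_k\in[h_k/2,h_k]$ and $|z_l-x_l|\le\ell_l$ for $l\ne k$. On this set $2x_k<z_k\le1$. Its intersection with $\Omega$ has volume at least $1/(2n)$, and \eqref{low} applies.

\medskip
(b) The vector $h'$ also satisfies \eqref{band}. In this part, $V$ refers to $h'$. Put $\xi=h_k^{-2}\le1$, and let $\rho_1<\rho_2$ be the two smallest $h'$-distances from $x$ to the controls. Passing from $h'$ to $h$ increases each squared distance by at most $\xi$. The two matches therefore agree unless $\rho_2^2\le\rho_1^2+\xi$.

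By \eqref{vol}, $\Pp(\rho_1<\xi^{1/3})\le2^d\xi^{1/3}$. If $\rho_1\ge\xi^{1/3}$, then $\rho_1^2+\xi\le\rho_1^2(1+\xi^{1/3})$. Convexity of $\Omega$ gives $V(x,t\rho)\le t^dV(x,\rho)$ for $t\ge1$. Put $U=V(x,\rho_1)$. Given the nearest control, the other $n-1$ controls are uniform outside the ball of radius $\rho_1$. Hence, on $\{\rho_1\ge\xi^{1/3}\}$,
\[
\Pp(\rho_2^2\le\rho_1^2+\xi\mid\rho_1)\le C\xi^{1/3}(n-1)\frac U{1-U}.
\]
The variable $U$ is the minimum of $n$ independent uniform variables, so $\E\{U/(1-U)\}=1/(n-1)$. This proves (b).

\medskip
(c) Let $(\tilde x,\tilde z)$ be obtained from $(x,z)$ by exchanging $x_k$ and $z_k$. The exchange preserves Lebesgue measure on $\Omega^2$ and the distance $\rho=\|z-x\|_h$. Therefore
\begin{equation}\label{swap}
S_k(\varphi)=\frac12\iint\{\varphi(x_k)-\varphi(z_k)\}\{\kappa(x,z)-\kappa(\tilde x,\tilde z)\}\,dx\,dz .
\end{equation}
Let $L(u,t)$ be the length of $[u-t,u+t]\cap[0,1]$. Slicing the ball in direction $k$ gives
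\[
V(x,\rho)=\int L\{x_k,t(y)\}\,dy,\qquad t(y)=h_k\big(\rho^2-\|y-x_{-k}\|_h^2\big)^{1/2},
\]
where $y\in[0,1]^{d-1}$ ranges over $\|y-x_{-k}\|_h\le\rho$. If $h_k=\infty$, we take $L=1$. The function $L(\cdot,t)$ is symmetric about $1/2$ and nondecreasing on $[0,1/2]$. Thus, if $x_k$ is farther from $1/2$ than $z_k$, then $V(x,\rho)\le V(\tilde x,\rho)$, and both factors in \eqref{swap} are nonnegative. In the opposite case both are nonpositive. Hence the integrand is nonnegative everywhere.

Now let $h_k\le H$, and put $\ell=\ell_k$ and $a=\ell/h_k\in[1/H,1]$. The set
\[
\mathcal B(x)=\{y\in[0,1]^{d-1}:\|y-x_{-k}\|_h\le a/8\}
\]
has volume at least $\{a/(8\sqrt d)\}^{d-1}/(n\ell)$. Restrict \eqref{swap} to the region
\[
x_k\in[0,\ell/16],\qquad z_k\in[3\ell/8,7\ell/16],\qquad z_{-k}\in\mathcal B(x),
\]
which has volume at least $c_H\ell/n$.

In this region $25a^2/256\le\rho^2\le53a^2/256$. For every $y\in\mathcal B(x)$ we therefore have $\ell/4\le t(y)\le\ell/2$, and
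\[
L\{z_k,t(y)\}-L\{x_k,t(y)\}=\min\{t(y),z_k\}-x_k\ge\ell/8 .
\]
The other slices contribute nonnegative differences, so $V(\tilde x,\rho)-V(x,\rho)\ge c_H/n$. Both volumes are at most $2^d/n$. By \eqref{dens} and the mean value theorem, $\kappa(x,z)-\kappa(\tilde x,\tilde z)\ge c_Hn$. Finally, $\varphi(x_k)-\varphi(z_k)\ge\varphi(\ell/16)-\varphi(3\ell/8)$ in the region. Multiplying the three bounds proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By \eqref{class} and compactness, there are $b,x_0\in(0,1/2)$ such that, for every $k$,
\[
f_*(x)-f_*(x^{(k)})\ge3b\quad\text{if }x_k\le x_0,\qquad\int x_kf_*\ge\tfrac12+3b .
\]
Take $\eta\le\min(b,\tfrac12\min f_*)$. The constants $c_1,h_0,H$ below do not depend on the further choice of $\eta$.

\textbf{Part 1: (The mean imbalance changes sign.)} By antisymmetry of the drift,
\[
\Delta_k(h)=\int_{x_k<1/2}\{f_1(x)-f_1(x^{(k)})\}D_k(x)\,dx .
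\]
Lemma~\ref{geom}(a) gives $|\Delta_k(h)|\le Ch_k^2$ for $h_k\le1/2$. For $h_k\le x_0$ it also gives $\Delta_k(h)\ge cbh_k^2-Ch_k^2e^{-cx_0/h_k}$. Hence there are $c_1>0$ and $h_0\in(0,1/2)$ such that
\begin{equation}\label{pos}
\Delta_k(h)\ge c_1h_k^2\quad\text{whenever }h_k\le h_0 .
\end{equation}
For $h_k\ge1$, Lemma~\ref{geom}(b) gives $\Delta_k(h)\le1/2-\int x_kf_1+Ch_k^{-2/3}$. Hence there is $H>1$ such that
\begin{equation}\label{neg}
\Delta_k(h)\le-b\quad\text{whenever }h_k\ge H .
\end{equation}
Both bounds hold whatever the other bandwidths are.

\textbf{Part 2: (A balanced matching exists.)} Let $(h_2,\dots,h_d)$ range over $[h_0,H]^{d-1}$, and set $h_1=(n\prod_{k\ge2}\ell_k)^{-1}\le h_0^{1-d}/n$. By \eqref{dens} and dominated convergence, each $\Delta_k$ is continuous on this box. By \eqref{pos}, \eqref{neg} and the Poincar\'e--Miranda theorem, there is a deterministic $h^*$ with $\Delta_k(h^*)=0$ for all $k\ge2$. Moreover, $|\Delta_1(h^*)|\le C(h_1^*)^2=O(h_1^*/n)$.

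Lemma~\ref{tstat} gives $\widehat\Delta_k(h^*)=\Ot(n^{-1/2})$ and $T_k(h^*)=\Ot(1)$ for all $k$. The selected matching scores at least as well as $h^*$, and $s_k\le\sqrt2$ for every matching. Under either rule, it follows that $\max_k|\widehat\Delta_k(\wl)|=\Ot(n^{-1/2})$. Lemma~\ref{unif}(a) and \eqref{poly} now give
\begin{equation}\label{sel}
\max_k|\Delta_k(\wh)|=\Ot(n^{-1/2}).
\end{equation}

\textbf{Part 3: (Close matching is never selected.)} Since $d\ge5$, we have $n^{-2/d}\ge n^{-2/5}$. By \eqref{pos}--\eqref{sel}, with probability tending to one, no $\wh_k$ lies in $[n^{-1/d},h_0]$ or in $[H,\infty]$. In view of \eqref{minmax},
\[
\Pp\big(h_0<\max_k\wh_k<H\big)\to1 .
\]

\textbf{Part 4: (The remaining matchings are biased.)} Fix $h$ with $h_0<\max_kh_k<H$, and put $m(x)=\mu_0(x)-\E\mu_0\{M_h(x)\}$. By reflection, $m(x)=m(\mathbf 1-x)$. Since $f_*(x)+f_*(\mathbf 1-x)=2$,
\[
\int mf_*=\int m=\sum_kS_k(\varphi),\qquad\varphi(t)=(t-1/2)^2 .
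\]
For this $\varphi$ and $0<\ell\le1$, we have $\varphi(\ell/16)-\varphi(3\ell/8)\ge\ell/8$. By Lemma~\ref{geom}(c), every term of the sum is nonnegative, and the term with the largest bandwidth is at least $c_Hh_0^2/8=:3\beta$. Since $|m|\le d/4$, taking also $\eta\le4\beta/d$ gives $B(h)=\int mf_1\ge2\beta$. Part 3 and Lemma~\ref{unif}(b) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $X\sim f_1$ be independent of the controls. Because $\psi$ is odd in each coordinate, any $d-1$ coordinates of $X$ are jointly uniform. For $l\ne k$, the law of $M_{h,k}(x)$ is unchanged when $x$ is replaced by $x^{(l)}$, so $\psi$ contributes nothing to the law of $M_{h,k}(X)$. Thus the $k$th marginal $F_{h,k}$ of $F_h$ is the same as it would be for uniform $X$. In particular, it is symmetric about $1/2$, and $\Delta_k(h)=0$ for all $h$ and $k$.

\textbf{Part 1: (The selected marginals are nearly uniform.)} Consider $h^\circ=(1/n,\infty,\dots,\infty)$, which matches on the first covariate alone. For $k\ge2$, $F_{h^\circ,k}$ is exactly uniform. For $k=1$, \eqref{tail} gives
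\[
|F_{h^\circ,1}(t)-t|\le\int_\Omega\Pp\{R(x)\ge n|x_1-t|\}\,dx\le C/n .
\]
By Lemma~\ref{unif}(a) and the Vapnik--Chervonenkis inequality for $\widehat F_1$, we have $\KS_k(h^\circ)=\Ot(n^{-1/2})$ for all $k$. By Lemma~\ref{tstat}, $T_k(h^\circ)=\Ot(1)$ for all $k$.

The Brownian bridge tail satisfies $e^{-2y^2}\le Q(y)\le2e^{-2y^2}$. The two-sided Student tail is at least the normal tail, which is at least $ce^{-y^2}$. Hence the smallest $p$-value at $h^\circ$ is $\exp\{-\Ot(1)\}$. Under the genetic matching rule, all $p$-values at $\wl$ are at least this large, so the upper bound on $Q$ gives $\max_k\KS_k(\wl)=\Ot(n^{-1/2})$. The marginal KS rule gives the same bound directly. Using Lemma~\ref{unif}(a) again,
\begin{equation}\label{kssel}
\max_k\sup_t|F_{\wh,k}(t)-t|=\Ot(n^{-1/2}).
\end{equation}

\textbf{Part 2: (At most two covariates are matched.)} Fix $H\ge1$. If $h_k\le H$, apply Lemma~\ref{geom}(c) with $\varphi$ the indicator of the complement of $[\ell_k/4,1-\ell_k/4]$. This gives
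\[
2\sup_t|F_{h,k}(t)-t|\ge S_k(\varphi)\ge c_H\ell_k .
\]
Comparing with \eqref{kssel}, with probability tending to one the vector $h=\wh$ satisfies
\begin{equation}\label{dich}
h_k\le n^{-2/5}\ \text{ or }\ h_k>H\qquad\text{for every }k .
\end{equation}
By \eqref{band}, the set $I=\{k:h_k\le n^{-2/5}\}$ has at most two elements. This proves (a).

\textbf{Part 3: (The matches resemble the unmatched controls.)} Fix $h$ satisfying \eqref{dich}. Replace $h_k$ by $\infty$ for each $k\notin I$, one coordinate at a time, and call the result $h'$. By Lemma~\ref{geom}(b), the match changes with probability at most $CH^{-2/3}$.

Under $h'$, the coordinates of $M(X)$ outside $I$ are independent uniform variables, independent of $X$ and of the coordinates in $I$. The coordinates in $I$ are within $n^{-2/5}R(X)$ of those of $X$, and the latter are jointly uniform because $|I|\le2<d$. By \eqref{tail} and uniform continuity of $\mu_0$,
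\[
\Big|\int\mu_0\,dF_h-\int\mu_0f_0\Big|\le C\|\mu_0\|_\infty H^{-2/3}+o(1),
\]
uniformly over $h$ satisfying \eqref{dich}. Letting first $n$ and then $H$ tend to infinity gives $B(\wl)\xrightarrow{p}\int\mu_0(f_1-f_0)$. Lemma~\ref{unif}(b) proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
(a) Suppose $\min_k\lambda_k\ge\eta_n$, and put $\ell=\max_k\ell_k$. Any two bandwidths differ by a factor of at most $\eta_n^{-1/2}$, so every $\ell_k$ is at least $\ell\sqrt{\eta_n}$. By \eqref{band},
\[
\ell^d\le\big\{n\,\eta_n^{(d-1)/2}\big\}^{-1}\to0 .
\]
Hence $\max_kh_k\to0$, uniformly over these weights. Since $|M_k(x)-x_k|\le h_kR(x)$, the bound \eqref{tail} and uniform continuity of $\mu_0$ give $B(\lambda)\to0$ uniformly. Now apply Lemma~\ref{unif}(b).

For sharpness, take $f_0=f_1\equiv1$, $\mu_0(x)=\sum_k(x_k-1/2)^2$, $h_1=1$, and $h_k=n^{-1/(d-1)}$ for $k\ge2$. Then $\min_k\lambda_k\ge n^{-2/(d-1)}/d$. By Lemma~\ref{geom}(c), $B(\lambda)$ is bounded away from zero.

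\medskip
(b) For equal weights $\bar\lambda$, every bandwidth is $n^{-1/d}$. By \eqref{tail}, $F_{\bar\lambda}$ converges weakly to $F_1$. The convergence of the distribution functions is uniform because $F_1$ is continuous. By Lemma~\ref{unif}(a) and the uniform convergence of $\widehat F_1$ to $F_1$, the joint KS criterion at $\bar\lambda$ tends to zero in probability, and so does its minimum. Applying the same two facts at $\wl$ gives $\sup_t|F_{\wl}(t)-F_1(t)|\xrightarrow{p}0$. By \eqref{poly} and polynomial approximation, $B(\wl)\xrightarrow{p}0$. Lemma~\ref{unif}(b) completes the proof.
\end{proof}

\end{document}
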